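\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\N{{\cal N}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Ql{\overline{\Q}_\ell}
\def\Qp{\overline{\Q}_p}
\def\Fp{\overline{\F}_p}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Orthogonal $\epsilon$-Constants and Crossing Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act tamely on a regular projective curve $\X$ over $\Z$,
and let $V$ be an orthogonal virtual representation of $G$ of dimension $0$ and
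trivial determinant. Glass proved, under the usual normal crossings hypotheses,
that the sign of $\epsilon(\X/G,V)$ is determined by the archimedean constant
and by the cover above the crossing points of the fibers. We give a short proof
which treats one prime at a time and attaches an explicit sign to each crossing
point. It rests on the fact that a smooth projective curve has even Euler
characteristic.
\end{abstract}

\section{Introduction}
\label{section:intro}

We begin by fixing notation and stating the result. Throughout, $\X$ is a
regular scheme, flat and projective over $\Z$, with fibers of dimension one. A
finite group $G$ acts on $\X$, and the action is tame: the inertia group of a
closed point has order prime to its residue characteristic. Write
$\pi:\X\to\Y=\X/G$ for the quotient map. We require $\Y$ to be regular, and each
fiber $\Y_p$ to be a divisor with normal crossings whose irreducible components
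are smooth and have multiplicities prime to $p$. A \emph{crossing point} is a
point lying on two components of a fiber of $\Y$. Let $Z$ be the finite set of
crossing points, and let $Z_p=Z\cap\Y_p$.

For a virtual representation $V$ of $G$ over $\overline{\Q}\subset\C$, the number
$\epsilon(\Y,V)$ is the constant in the conjectural functional equation relating
$L(s,\Y,V)$ to $L(2-s,\Y,V^*)$. It has an unconditional definition as a product
of local terms. We call $V$ \emph{orthogonal} if it is an integral combination of
representations carrying a non-degenerate invariant symmetric bilinear form. Our
aim is a simple proof of the main theorem of \cite{G1}.

\begin{theorem}[Glass]
\label{thm:main}
Let $V$ be orthogonal, of dimension zero and trivial determinant. Then
$\epsilon(\Y,V)$ is a nonzero real number, and its sign is determined by
$\epsilon_\infty(\Y,V)$ together with the $G$-covers $\X\times_\Y z\to z$ for
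$z\in Z$.
\end{theorem}

We will show that
$$\sgn\epsilon(\Y,V)=\epsilon_\infty(\Y,V)\prod_{z\in Z}w_z(V),$$
where $w_z(V)$ is the sign of the product of one Frobenius determinant and two
Gauss sums, all read off from the fiber of $\pi$ over $z$.

The idea is as follows. The local constant at $p$ has one factor from the special
fiber and one from the generic fiber. A component $C$ of $\Y_p$ contributes a
positive number to the first factor, by Poincar\'e duality. To the second it
contributes $\kappa^{2-2g-n}$, where $\kappa$ is a Gauss sum, $g$ is the genus of
$C$, and $n$ counts the crossing points on $C$. The hypotheses on $V$ make
$\kappa$ real. Hence $\kappa^{2-2g}$ is positive, and only the crossing points
affect the sign.

Section~\ref{section:bkgrnd} discusses earlier work and recalls the definitions
and standard facts that we use. Section~\ref{section:main} contains the proof,
and ends with the precise statement, Theorem~\ref{thm:precise}.
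Section~\ref{section:examples} gives two examples.

\section{Background}
\label{section:bkgrnd}

The proof in \cite{G1} compares $\Y$ with a horizontal canonical divisor $D'$,
which exists after a base change by a moving lemma of Chinburg, Erez, Pappas and
Taylor \cite{CEPT}. The theorem of Fr\"ohlich and Queyrut \cite{FQ} is applied to
$D'$, and the fibers of $\Y$ and $D'$ are compared by means of class field theory
and Saito's relative canonical cycles \cite{S}. The resulting formula involves
residues depending on $D'$; in \cite{G2} a further moving lemma makes them equal
to one. None of these steps is needed below, and our formula replaces the
comparison with $D'$.

Several of our ingredients are old. The decomposition of a fiber into components
and crossing points is used in \cite{G1}. Lemma~\ref{lemma:duality} is the
classical argument for the positivity of orthogonal root numbers over function
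fields. Proposition~\ref{prop:generic} is a special case of a formula of Saito
\cite{S}, which is used in \cite{CEPT} and quoted in \cite{G1}. We prove it
directly by the method of A'Campo \cite{A}; see \cite{Ni} for that method over a
discretely valued field, without a group action. What we add is the parity
argument described in the introduction.

We now recall the constants, following \cite{D}, \cite{CEPT} and \cite{G1}. When
working at $p$ we fix a prime $\ell\ne p$ and an embedding $\Ql\to\C$, which we
omit from the notation. If $G$ acts on a variety $S$ over a field $k$, put
$$H(S,V)=\sum_j(-1)^j\bigl(H^j_c(S_{\overline k},\Ql)\otimes V^*\bigr)^G .$$
This is a virtual representation of the Galois group of $k$. It is additive in
$V$ and in $G$-stable stratifications of $S$.

\begin{definition}
\label{defn:eps}
\begin{enumerate}
\item[a.] For a closed subscheme $D$ of $\Y_p$, regarded as a scheme over $\F_p$,
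let $\epsilon(D,V)=\det(-F\mid H(\pi^{-1}(D),V))^{-1}$, where $F$ is the geometric
Frobenius.

\item[b.] Let $\epsilon_{p,0}(\Y,V)=\epsilon_0(H(\X_{\Q_p},V))$, where
$\epsilon_0$ is Deligne's local constant \cite[\S5]{D}, applied to the
semisimplification as a representation of the Weil group. Let
$\epsilon_p(\Y,V)=\epsilon_{p,0}(\Y,V)\,\epsilon(\Y_p,V)$.

\item[c.] Let $\epsilon(\Y,V)=\epsilon_\infty(\Y,V)\prod_p\epsilon_p(\Y,V)$, where
$\epsilon_\infty(\Y,V)$ is the constant attached in \cite[\S8]{D} to the Hodge
structures $(H^j(\X(\C),\C)\otimes V^*)^G$. Almost all factors equal $1$.
\end{enumerate}
\end{definition}

Let $h^j$ be the virtual dimension of the $j$th Hodge structure, and let $h^-$ be
that of the $(-1)$-eigenspace of complex conjugation in degree $0$. For orthogonal
$V$, degrees $0$ and $2$ each contribute $i^{h^-}$, and degree $1$ contributes
$(-1)^{h^1/2}$. Thus
\begin{equation}
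\label{eq:infty}
\epsilon_\infty(\Y,V)=(-1)^{h^-+h^1/2}=\pm1 .
\end{equation}

Next we recall Gauss sums. Let $T=\varprojlim\mu_n(\Fp)$, the limit being over $n$
prime to $p$. For any finite extension $L$ of $\Q_p$, the action on the roots of a
uniformizer identifies the tame quotient of the inertia group $I_L$ with $T$.
All representations of $T$ below have finite image.

Let $k\subset\Fp$ be the field with $q$ elements. A virtual representation $M$ of
$T$ is \emph{$k$-invariant} if it is unchanged by the automorphism
$\zeta\mapsto\zeta^q$. Such an $M$ is uniquely an integral combination of orbit
sums $[\chi]=\chi+\chi^q+\dots+\chi^{q^{f-1}}$, where $f$ is the length of the
orbit. The character $\chi$ factors through the quotient $\mu_{q^f-1}=k_f^*$ of
$T$, where $[k_f:k]=f$. Put
$$\tau_k([\chi])=-\sum_{a\in k_f^*}\chi(a)^{-1}
\exp\bigl(2\pi i\Tr_{k_f/\F_p}(a)/p\bigr),$$
and define $\tau_k(M)\in\C^*$ by multiplicativity. The substitution $a\mapsto a^p$
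shows that $\tau_k(M)$ does not change when $M$ is composed with
$\zeta\mapsto\zeta^p$.

\begin{lemma}
\label{lemma:gauss}
Let $M$ be $k$-invariant, and view $\det M$ as a character of $k^*$.
\begin{enumerate}
\item[a.] $\overline{\tau_k(M)}=(\det M)(-1)\,\tau_k(M^*)$. In particular
$\tau_k(M)$ is real if $M$ is self-dual with trivial determinant.
\item[b.] $\tau_{k'}(M)=\tau_k(M)^{[k':k]}$ for every finite extension $k'/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove the two identities for $M=[\chi]$. For (a), substitute
$a\mapsto-a$ and note that $\det[\chi]$ is the restriction of $\chi$ from $k_f^*$
to $k^*$. For (b), let $d=[k':k]$ and $r=\gcd(d,f)$. Over $k'$ the orbit splits
into $r$ orbits, and by the Hasse--Davenport theorem each has Gauss sum
$\tau_k([\chi])^{d/r}$.
\end{proof}

We use the following properties of local constants \cite[\S\S4--5]{D}.

\begin{theorem}[Deligne]
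\label{thm:deligne}
Let $L/\Q_p$ be a finite extension with residue field $k$. Let $M$ be a virtual
representation of the Weil group $W_L$, of dimension zero and trivial determinant.
\begin{enumerate}
\item[a.] $\epsilon_0(M)$ does not depend on the choice of additive character or
Haar measure, and it is multiplicative in $M$.
\item[b.] The induction of $M$ to $W_{\Q_p}$ has dimension zero, trivial
determinant, and the same $\epsilon_0$ as $M$.
\item[c.] If $M$ is a combination of tame representations and $M|_T$ is self-dual,
then $\epsilon_0(M)=\tau_k(M|_T)$.
\end{enumerate}
\end{theorem}

Part (c) is the formula $\epsilon_0(\chi)=-\tau_k(\chi)$ of \cite[5.10]{D},
extended by induction from characters of unramified extensions. Self-duality
makes the normalization of the reciprocity map irrelevant.

We also use Grothendieck's description of nearby cycles \cite[I.3.3]{SGA7}; for
the assertion on wild inertia see \cite[\S2]{RZ} or \cite{Na}.

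\begin{theorem}
\label{thm:nearby}
Let $S$ be a regular, flat, projective curve over the strict henselization of
$\Z_p$. Suppose that its special fiber has normal crossings, smooth components and
multiplicities prime to $p$. Put $\Psi^j=R^j\Psi\,\Ql$, so that there is a
functorial spectral sequence
$H^i(S_{\Fp},\Psi^j)\Rightarrow H^{i+j}(S_{\Qp},\Ql)$. Then wild inertia acts
trivially on the sheaves $\Psi^j$, and the following hold.
\begin{enumerate}
\item[a.] Away from the crossing points write $p=us^n$ locally, with $u$ a unit and
$s$ an equation of the reduced fiber. There $\Psi^j=0$ for $j>0$, and $\Psi^0$
becomes constant on extracting an $n$th root of $u$. If $u=1$, its stalk is the
space of functions on the set $\{s\in\Qp:s^n=p\}$.
\item[b.] At a crossing point $x$ we have $\Psi^j_x=0$ for $j>1$, and cup product
with the Kummer class of an equation of either branch is an isomorphism
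$\Psi^0_x\to\Psi^1_x(1)$.
\end{enumerate}
\end{theorem}

Finally, let $U$ be a smooth connected curve over an algebraically closed field,
and let $\N$ be a lisse $\Ql$-sheaf on $U$ which is tame at infinity. The tame
case of the Grothendieck--Ogg--Shafarevich formula \cite{R} states that
\begin{equation}
\label{eq:euler}
\chi_c(U,\N)=\operatorname{rank}(\N)\,\chi_c(U).
\end{equation}

\section{Main Results}
\label{section:main}

Fix a prime $p$, and let $V$ be as in Theorem~\ref{thm:main}. The letter $C$
denotes an irreducible component of $\Y_p$, with its reduced structure. We write
$k_C$ for its field of constants, $g_C$ for its genus, and $X_C$ for
$\pi^{-1}(C)^{red}$.

\subsection{The Local Structure of the Cover}

Let $x\in\X(\Fp)$ have image $y$ in $\Y$ and inertia group $I_x\subseteq G$. Let
$A$ and $B$ be the strictly henselian local rings at $y$ and $x$. Since the
multiplicities are prime to $p$, there are regular parameters $t_1,t_2$ of $A$
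with $p=t_1^{m_1}t_2^{m_2}$. Here $m_2=0$ unless $y$ lies over a crossing point.

\begin{lemma}
\label{lemma:local}
The group $G$ acts freely on $\X_\Q$. Moreover $B=A[s_1,s_2]$ with
$s_i^{e_i}=t_i$, where the $e_i$ are prime to $p$ and $e_2=1$ if $m_2=0$. The
action on $s_1,s_2$ identifies $I_x$ with $\mu_{e_1}\times\mu_{e_2}$.
\end{lemma}

\begin{proof}
A point of $\X_\Q$ specializes to closed points of every characteristic, and its
inertia group lies in each of theirs. By tameness this group is trivial.

So $B$ is Galois over $A$ with group $I_x$, of order prime to $p$, and is \'etale
over $A[1/p]$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, $B=(B')^\Gamma$ for
some $B'=A[t_1^{1/n_1},t_2^{1/n_2}]$ and some
$\Gamma\subseteq\mu_{n_1}\times\mu_{n_2}$, where the $n_i$ are prime to $p$ and
$n_2=1$ if $m_2=0$. Let $\Gamma'$ be the product of the intersections of $\Gamma$
with the two factors. The ring $(B')^{\Gamma'}$ has the required form, and it is
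unramified over $B$ in codimension one. As $B$ is regular and strictly henselian,
purity of the branch locus \cite[X, \S3]{SGA1} gives $(B')^{\Gamma'}=B$.
\end{proof}

If $t_1=0$ defines $C$, then $s_1=0$ defines $X_C$, and the map $X_C\to C$ is
given by $s_2^{e_2}=t_2$. Hence $X_C$ is smooth, and $X_C\to C$ is tame and is
\'etale outside $Z_p$. Since $p=s_1^{e_1m_1}s_2^{e_2m_2}$,
Theorem~\ref{thm:nearby} applies to $\X$. With the same numbering, define
$$\phi_{x,C}:T\longrightarrow\mu_{e_1}\subseteq I_x\subseteq G,
\qquad V_{x,C}=V\circ\phi_{x,C}.$$

\begin{lemma}
\label{lemma:kappa}
Up to conjugation in $G$, the map $\phi_{x,C}$ depends only on the geometric
component of $C$ containing $y$. If $\sigma$ is the $p$th power automorphism of
$\Fp$, then $\phi_{\sigma x,C}(\zeta^p)=\phi_{x,C}(\zeta)$. Consequently
$V_{x,C}$ is $k_C$-invariant, and
$$\kappa_C=\tau_{k_C}(V_{x,C})$$
is a nonzero real number independent of $x\in X_C(\Fp)$.
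\end{lemma}

\begin{proof}
Let $E$ be the geometric component of $X_C$ through $x$. The group $\mu_{e_1}$
consists of the elements of $G$ fixing $E$ pointwise, and it is identified with a
group of roots of unity by its action on the conormal bundle of $E$. So
$\phi_{x,C}$ depends only on $E$. The first claim follows because $G$ permutes
transitively the curves $E$ over a given geometric component of $C$. Replacing $x$
by $\sigma x$ raises the conormal character to the $p$th power, which is the second
claim.

Now $\sigma$ permutes the $[k_C:\F_p]$ geometric components of $C$ cyclically.
Therefore $\zeta\mapsto\phi_{x,C}(\zeta^{\#k_C})$ is conjugate to $\phi_{x,C}$, and
the various $V_{x,C}$ differ only by powers of $\zeta\mapsto\zeta^p$. They are
self-dual with trivial determinant, so Lemma~\ref{lemma:gauss}(a) applies.
\end{proof}

\subsection{The Special Fiber}

\begin{lemma}
\label{lemma:duality}
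Let $G$ act on a smooth projective curve $S$ over $\F_p$ or $\Q_p$, not necessarily
connected. Then $H(S,V)$ has even dimension $2n$, and its determinant is
$\Ql(-n)$.
\end{lemma}

\begin{proof}
By additivity it suffices to treat an actual orthogonal representation $V$, of any
dimension and determinant. Put $H^j=(H^j(\overline S,\Ql)\otimes V^*)^G$. Cup
product and the symmetric form give perfect Galois-equivariant pairings
$H^j\times H^{2-j}\to\Ql(-1)$, and the pairing on $H^1$ is alternating. So both
$H^1$ and $H^0\oplus H^2$ carry non-degenerate alternating forms with values in
$\Ql(-1)$. A space with such a form has even dimension $2r$, and the $r$th exterior
power of the form identifies its determinant with $\Ql(-r)$.
\end{proof}

For a closed point $z$ of $\Y_p$, choose a geometric point $x$ of $\X$ above it and
a Frobenius element $F_x$ in the decomposition group. The representation
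$H(\pi^{-1}(z),V)$ is induced from the representation $V^{I_x}$ of the Galois group
of $k(z)$, which is orthogonal. Hence
\begin{equation}
\label{eq:point}
\epsilon(z,V)=\det(-F_x\mid V^{I_x})=\pm1 .
\end{equation}

\begin{proposition}
\label{prop:special}
The number $\epsilon(\Y_p,V)$ is real, with sign $\prod_{z\in Z_p}\epsilon(z,V)$.
\end{proposition}

\begin{proof}
A point of $\X_p$ lies on two of the curves $X_C$ if it is above $Z_p$, and on one
otherwise. Therefore
$$\epsilon(\Y_p,V)=\prod_C\epsilon(C,V)\prod_{z\in Z_p}\epsilon(z,V)^{-1}.$$
By Lemma~\ref{lemma:duality} applied to $X_C$, each $\epsilon(C,V)$ is a power of
$p$.
\end{proof}

\subsection{The Generic Fiber}

If the crossing points are removed from a geometric component of $C$, the
remaining curve has Euler characteristic
\begin{equation}
\label{eq:c}
c_C=2-2g_C-\sum_{z\in Z_p\cap C}[k(z):k_C].
\end{equation}

\begin{proposition}
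\label{prop:generic}
$\epsilon_{p,0}(\Y,V)=\prod_C\kappa_C^{\,c_C}$.
\end{proposition}

\begin{proof}
Put $H=H(\X_{\Q_p},V)$. Since $\pi$ is \'etale on the generic fiber, $H$ has
dimension zero by (\ref{eq:euler}). It has trivial determinant by
Lemma~\ref{lemma:duality}, and it is tame by Theorem~\ref{thm:nearby}. In view of
Theorem~\ref{thm:deligne}(c), we need only compute $H|_T$. We do this with the
spectral sequence of Theorem~\ref{thm:nearby}, one stratum of the geometric fiber
of $\Y$ at a time. The computation is additive in $V$, so until
(\ref{eq:inertia}) we may take $V$ to be an actual orthogonal representation.

Let $x$ lie above a crossing point. The Kummer class of $t_1$ is $e_1$ times that
of $s_1$, and it is fixed by $I_x\times T$ because $t_1\in A$. By
Theorem~\ref{thm:nearby}(b), $\Psi^0_x$ and $\Psi^1_x$ are isomorphic as
representations of $I_x\times T$. They cancel, so the crossing points contribute
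nothing to $H|_T$.

Next let $U$ be a geometric component of $C$ with its crossing points removed, and
let $\N=(\pi_*\Psi^0\otimes V^*)^G|_U$. This sheaf is lisse and tame, by
Theorem~\ref{thm:nearby}(a) and because $X_C\to C$ is tame and is \'etale over $U$.
Applying (\ref{eq:euler}) to each eigensheaf of $T$ on $\N$, we see that $U$
contributes $c_C$ times a stalk $N_U$ of $\N$.

To find this stalk, take $x$ above $U$ and write $e=e_1$ and $m=m_1$, so that
$p=s_1^{em}$. By Theorem~\ref{thm:nearby}(a), $\Psi^0_x$ is the regular
representation of $\mu_{em}$. The group $T$ acts through its quotient $\mu_{em}$,
and $I_x$ acts as the subgroup $\mu_e$. Since $V$ is self-dual, we obtain
\begin{equation}
\label{eq:inertia}
H|_T=\sum_C c_C\sum_{U\text{ over }C}N_U,
\qquad N_U=(\Psi_x^0\otimes V^*)^{I_x}=\Ind_{\mu_e}^{\mu_{em}}V_{x,C}.
\end{equation}

We now recognize the inner sum as an induced representation. Fix $C$ and $x$ as
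above, and put $q=\#k_C$. Let $L$ be obtained by adjoining $p^{1/m}$ to the
unramified extension of $\Q_p$ with residue field $k_C$. The tame quotient of $W_L$
is $T\rtimes\Z$, with a generator of $\Z$ acting by $\zeta\mapsto\zeta^q$. By
Lemma~\ref{lemma:kappa}, the map $\zeta\mapsto\phi_{x,C}(\zeta^q)$ is conjugate in
$G$ to $\phi_{x,C}$. Hence $\phi_{x,C}$ extends to a tame homomorphism
$\rho:W_L\to G$. Put
$$M_C=\Ind_{W_L}^{W_{\Q_p}}(V\circ\rho).$$
Both $V\circ\rho$ and $M_C$ are tame and self-dual, with dimension zero and trivial
determinant. Parts (b) and (c) of Theorem~\ref{thm:deligne} give
$\epsilon_0(M_C)=\epsilon_0(V\circ\rho)=\kappa_C$.

The group $I_L$ is the preimage of $\mu_e$ under $I_{\Q_p}\to\mu_{em}$, and the
resulting map $I_L\to\mu_e$ is the action on the $e$th roots of the uniformizer
$p^{1/m}$ of $L$. By Mackey's formula, $M_C|_T$ is therefore the sum of the
transforms of $\Ind_{\mu_e}^{\mu_{em}}V_{x,C}$ under $\zeta\mapsto\zeta^{p^i}$, for
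$i$ modulo $[k_C:\F_p]$. By Lemma~\ref{lemma:kappa}, these transforms are exactly
the $N_U$ with $U$ over $C$. Thus $H$ and $\sum_Cc_CM_C$ have the same restriction
to $T$, and by Theorem~\ref{thm:deligne}(c) they have the same $\epsilon_0$.
\end{proof}

\subsection{The Sign}

\begin{definition}
\label{defn:w}
Let $z$ be a crossing point, lying on the components $C$ and $C'$, and let $x$ be a
geometric point of $\X$ above $z$. Put
$$w_z(V)=\det(-F_x\mid V^{I_x})\cdot\sgn\tau_{k(z)}(V_{x,C})
\cdot\sgn\tau_{k(z)}(V_{x,C'}).$$
\end{definition}

Lemmas~\ref{lemma:gauss}(b) and \ref{lemma:kappa} give
\begin{equation}
\label{eq:hd}
\tau_{k(z)}(V_{x,C})=\kappa_C^{[k(z):k_C]},
\end{equation}
and likewise for $C'$. So the two Gauss sums are real, and $w_z(V)$ does not depend
on $x$.

Moreover $w_z(V)$ depends only on $V$ and the $G$-cover $\X\times_\Y z\to z$. This
is clear for the determinant. The strictly henselian local ring of
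$\X\times_\Y z$ at $x$ is $\Fp[s_1,s_2]/(s_1^{e_1},s_2^{e_2})$, and the characters
of $I_x$ on its cotangent space are the projections $I_x\to\mu_{e_i}$ with $e_i>1$.
These characters recover the identification $I_x=\mu_{e_1}\times\mu_{e_2}$ up to
the order of the factors. The representations $V_{x,C}$ and $V_{x,C'}$ are just the
restrictions of $V$ to the two factors.

\begin{theorem}
\label{thm:precise}
Let $V$ be orthogonal, of dimension zero and trivial determinant. For every prime
$p$, the number $\epsilon_p(\Y,V)$ is real, with sign $\prod_{z\in Z_p}w_z(V)$.
Consequently $\epsilon(\Y,V)$ is real, and
$$\sgn\epsilon(\Y,V)=\epsilon_\infty(\Y,V)\prod_{z\in Z}w_z(V).$$
\end{theorem}

\begin{proof}
Since $\kappa_C$ is real and nonzero, $\kappa_C^{2-2g_C}$ is positive.
Proposition~\ref{prop:generic}, together with (\ref{eq:c}) and (\ref{eq:hd}), then
gives
$$\sgn\epsilon_{p,0}(\Y,V)
=\prod_C\ \prod_{z\in Z_p\cap C}\sgn\tau_{k(z)}(V_{x,C}),$$
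where $x$ denotes a point above $z$. Each $z$ occurs twice, once for each component
through it. Multiplying by the sign found in Proposition~\ref{prop:special} and
using (\ref{eq:point}) proves the first assertion. The second follows from
Definition~\ref{defn:eps} and (\ref{eq:infty}).
\end{proof}

Since $w_z(V)$ is determined by the cover above $z$, this proves
Theorem~\ref{thm:main}.

\section{Examples}
\label{section:examples}

Suppose first that $G$ has odd order. No nontrivial irreducible representation of
$G$ is self-dual, and $V$ has dimension zero, so $V=M+M^*$ for some virtual
representation $M$. The contributions of $M$ and $M^*$ to
$\det(-F_x\mid V^{I_x})$ are inverse to each other. Since $\det M$ has odd order,
Lemma~\ref{lemma:gauss}(a) gives
$$\tau_{k(z)}(V_{x,C})=|\tau_{k(z)}(M\circ\phi_{x,C})|^2>0 .$$
Thus every $w_z(V)$ equals $1$. At the archimedean place $h^1=2h^0$, because
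$h^0-h^1+h^2=0$ and $h^2=h^0$. Both $h^0$ and $h^-$ are even, because $M$ and $M^*$
contribute equally to them. So $\epsilon_\infty(\Y,V)=1$ by (\ref{eq:infty}), and
$\epsilon(\Y,V)$ is positive. This agrees with the sign found in \cite[\S4]{G1} for
an action of $\Z/3\Z$ on a model of an elliptic curve.

For a local computation with a group of even order, let $G=(\Z/2\Z)^2$, with
nontrivial characters $\alpha,\beta,\alpha\beta$, and let
$V=\alpha+\beta+\alpha\beta-3\cdot{\bf 1}$. Suppose that $z$ is a crossing point
with $\#k(z)=q$ and $I_x=\ker\beta$. Then $V^{I_x}=\beta-3\cdot{\bf 1}$, so
$\det(-F_x\mid V^{I_x})=\beta(F_x)$. One factor of $I_x$ is trivial. On the other,
$V$ restricts to $2\eta-2\cdot{\bf 1}$ with $\eta$ quadratic, and the Gauss sum is
$\tau_{k(z)}(\eta)^2=\eta(-1)q$. Therefore
$$w_z(V)=(-1)^{(q-1)/2}\,\beta(F_x).$$

\end{document}
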